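\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\fG}{\mathfrak G}
\newcommand{\sM}{\mathsf M}
\newcommand{\sS}{\mathsf S}
\newcommand{\oM}{\overline M}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\odd}{\mathrm{odd}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title[Modules of modular forms of degree 2 with character]{Modules of modular forms of degree 2 with character for every symmetric power}
\author{Claude}
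\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $j$ the Siegel modular forms of degree $2$ and weight $(j,k)$ with character form a module over the ring of scalar-valued forms of even weight. It was known to be free for $j\le 10$. We show that it is free exactly when ${\rm SL}(2,\ZZ)$ has no cusp form of weight $j$, and we find its projective dimension for every $j$. For every $j\ge 12$ we give a structure theorem with generators of weight at most $24$. Forms without character are treated as well.
\end{abstract}

\maketitle

\section{Introduction}
In \cite{CFG} Cl\'ery, Faber and van der Geer used covariants of binary sextics to determine modules of vector-valued Siegel modular forms of degree $2$ with character. They treated the symmetric powers $\Sym^j$ with $j\le 10$, obtained a free module each time, and saw from the Hilbert--Poincar\'e series that this pattern breaks at $j=12$. The present paper deals with all $j\ge 12$.

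Let $\epsilon$ be the character of order $2$ of $\Gamma_2={\rm Sp}(4,\ZZ)$. For $\psi\in\{1,\epsilon\}$ we write $M_{j,k}(\Gamma_2,\psi)$ for the space of modular forms of weight $\Sym^j\otimes\det^k$ and character $\psi$. It is zero for odd $j$, so $j$ will always be even. The two spaces
$$
\cM_j^{\ev}(\psi)=\bigoplus_{k\ \text{even}}M_{j,k}(\Gamma_2,\psi),\qquad
\cM_j^{\odd}(\psi)=\bigoplus_{k\ \text{odd}}M_{j,k}(\Gamma_2,\psi)
$$
are modules of rank $j+1$ over Igusa's polynomial ring $R=\CC[E_4,E_6,\chi_{10},\chi_{12}]$. Their sum is denoted by $\cM_j(\psi)$. For $\psi=1$ and $2\le j\le 10$ these modules were determined by Satoh, Ibukiyama, van Dorp, Kiyuna and Takemori \cite{Satoh,Ibu,vanDorp,Kiyuna,Takemori}. To our knowledge no case with $j\ge12$ has been settled for either character.

Our first result (Theorem \ref{pd}) is the following table of projective dimensions.
\begin{equation}\label{pdtable}
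\begin{array}{|c|c|c|c|c|c|}
\hline
j & 12 & 14 & 16 & 18,\,20 & \ge 22\\
\hline
\cM_j^{\ev}(\epsilon) & 1&0&1&1&2\\
\cM_j^{\odd}(\epsilon)& 2&0&2&2&2\\
\hline
\cM_j^{\ev}(1) & 0&2&1&2&2\\
\cM_j^{\odd}(1)& 0&1&2&2&2\\
\hline
\end{array}
\end{equation}
So freeness returns once, at $j=14$, and the modules with character are free if and only if there is no cusp form of weight $j$ on ${\rm SL}(2,\ZZ)$. We give their minimal free resolutions for $j=12,14,16,18$.

Our second result (Theorem \ref{structure}) holds for every $j\ge12$. Each of the four modules has a decomposition
\begin{equation}\label{decomp}
\bigoplus_\alpha\CC[E_4,E_6]\,f_\alpha\ \oplus\ \bigoplus_\beta\CC[E_4,E_6,\chi_{10}]\,g_\beta\ \oplus\ \bigoplus_\gamma R\,h_\gamma
\end{equation}
in which the $f_\alpha,g_\beta,h_\gamma$ have weight $k\le24$, and the number of them in each weight is given by a formula in the dimensions of the spaces $M_{j,k}(\Gamma_2,\psi)$. The bound $24$ is attained for $j=12$. For $j\ge30$ the forms of weight at most $20$ already generate, and a minimal set of generators of an odd module has $j^3/1440+O(j^2)$ elements (Theorem \ref{betti}). What we do not obtain for general $j$ is the exact number of minimal generators and relations in the weights where the two can overlap; see Remark \ref{open}.

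Instead of constructing generators we compute local cohomology. In degree $1$ the geometric approach to such modules is due to Candelori and Franc \cite{CF}. The commutative algebra is that of Horrocks \cite{Horrocks} and of Castelnuovo--Mumford regularity, and the main input is Lan's vanishing theorem \cite{Lan}. Restriction to the diagonal was used to study dimensions in \cite{IW,CvdG}. Decompositions of the type \eqref{decomp} occur for small $j$ in \cite{Satoh,Ibu}.

\section{Modular forms and local cohomology}
From now on $j\ge12$. We write $\sM_w$ and $\sS_w$ for the spaces of modular forms and cusp forms of weight $w$ on ${\rm SL}(2,\ZZ)$. For a finitely generated graded $R$-module $E$, let $H^i(E)$ be its local cohomology with respect to $(E_4,E_6,\chi_{10},\chi_{12})$. The projective dimension of $E$ is $4-\min\{i:H^i(E)\ne0\}$. We put
$$
E^*={\rm Hom}_R(E,R(j-35)),
$$
so that the dual of a free generator of weight $k$ has weight $35-j-k$.

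Let $Y=\Gamma_2[4]\backslash\mathfrak H_2$, let $Y^*$ be its Satake compactification, and let $\pi:X\to Y^*$ be Igusa's desingularization, with boundary divisor $D$. The group $\fG={\rm Sp}(4,\ZZ/4\ZZ)$ acts, and a superscript $\psi$ denotes the $\psi$-isotypical part. Let $\EE$ be the Hodge bundle on $X$, let $L=\det\EE$, and put $\cV_{j,k}=\Sym^j(\EE)\otimes L^k$. The canonical bundle of $X$ is $L^3(-D)$, so
\begin{equation}\label{serre}
H^i(X,\cV_{j,k}(-D))\quad\text{is dual to}\quad H^{3-i}(X,\cV_{j,3-j-k}).
\end{equation}

Each component of $D$ is fixed pointwise by a conjugate of the translation $\tau_{22}\mapsto\tau_{22}+1$. This translation has $\epsilon=-1$, acts trivially on the fibres of $\cV_{j,k}$ over the component, and multiplies a local equation of the component by $\sqrt{-1}$. A local meromorphic section that transforms by $\epsilon$ therefore has order $\equiv2 \bmod 4$ along $D$. Taking direct images on $X/\fG$ we find
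\begin{equation}\label{clean}
H^i(X,\cV_{j,k}(-D))^\epsilon=H^i(X,\cV_{j,k})^\epsilon=H^i(X,\cV_{j,k}(D))^\epsilon .
\end{equation}

We use four known results. For $a\ge b\ge0$ let $\VV_{a,b}$ be the local system on $Y$ of highest weight $(a,b)$. The terms of its BGG complex are
$$
\cK^0=\cV_{a-b,-a},\quad \cK^1=\cV_{a+b+2,-a},\quad \cK^2=\cV_{a+b+2,1-b},\quad \cK^3=\cV_{a-b,b+3}.
$$
\begin{itemize}
\item[(A)] For $j>0$ and $k\le1$ there is no non-zero modular form of weight $(j,k)$ on $\Gamma_2[2]$. This is due to Freitag \cite{Freitag} for $k\le0$ and to Chenevier \cite[Appendix]{CvdG} for $k=1$.
\item[(B)] The group $H^n(Y,\VV_{a,b})$ carries a mixed Hodge structure of weights $\ge a+b+n$. The graded pieces of its Hodge filtration are the $H^{n-l}(X,\cK^l)$ for $l=0,1,2,3$, in degrees $0$, $b+1$, $a+2$, $a+b+3$ respectively \cite[Ch.~VI, Thm.~5.5]{FC}.
\item[(C)] We have $H^i(X,\cK^l\otimes L^m(-D))=0$ for $m\ge1$ and $i>3-l$ \cite[Thm.~4.1]{Lan}.
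\item[(D)] For $j>0$ the Siegel operator $\Phi$ maps $M_{j,k}(\Gamma_2)$ into $\sS_{j+k}$, and onto it for $k\ge5$ \cite{Arakawa}.
\end{itemize}

\begin{proposition}\label{vanishing}
Let $M=\cM_j(\psi)$.
\begin{itemize}
\item[(i)] The module $M$ is finitely generated, $M_k=0$ for $k\le1$, and $H^0(M)=H^1(M)=0$.
\item[(ii)] We have $H^2(M)_k=0$ for $k\ge3$ and $H^3(M)_k=0$ for $k\ge3-j/2$.
\item[(iii)] The space $H^4(M)_k$ is dual to $M_{3-j-k}$, and $M\cong M^*$. In particular $M^{\ev}$ and $M^{\odd}$ are dual to each other.
\item[(iv)] If $\psi=\epsilon$, then $H^2(M)_k$ is dual to $H^3(M)_{3-j-k}$.
\end{itemize}
\end{proposition}
\begin{proof}
The bundle $L$ descends to an ample line bundle on $Y^*$, and the four generators of $R$ have no common zero there. Since $M=\oplus_kH^0(Y^*,\pi_*\cV_{j,0}\otimes L^k)^\psi$, part (i) follows from this and (A).

Apply (C) with $(a,b,l)=(j,0,3)$ and with $(a,b,l)=(j/2-1,j/2-1,2)$. We see that $H^i(X,\cV_{j,k}(-D))$ vanishes for $i\ge1$ and $k\ge4$, and for $i\ge2$ and $k\ge3-j/2$.

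Next take $i=1$ and $k=3$ (for $\psi=1$ this case is in \cite{Petersen}). By \eqref{serre} and (B), the space $H^1(X,\cV_{j,3}(-D))^\psi$ is dual to ${\rm gr}^0_FH^2(Y,\VV_{j,0})^\psi$. The Hodge types that occur in the latter are $(0,q)$ with $q\ge j+2$. Their conjugates contribute to
$$
F^{j+2}H^2(Y,\VV_{j,0})^\psi=H^0(X,\cV_{j+2,1})^\psi,
$$
and this space is zero by (A). Hence $H^1(X,\cV_{j,3}(-D))^\psi=0$.

The vanishing for large $k$ and the Leray spectral sequence give $R^i\pi_*\cV_{j,0}(-D)=0$ for $i>0$. So the submodule $S\subset M$ of cusp forms satisfies
$$
H^{i+1}(S)_k=H^i(X,\cV_{j,k}(-D))^\psi\qquad(i\ge1).
$$
This proves (ii) for $S$. By \eqref{serre} it also gives an $R$-linear duality between $H^4(S)_k$ and $M_{3-j-k}$.

If $\psi=\epsilon$, then $M=S$ by \eqref{clean}, and (iv) follows from \eqref{serre} and \eqref{clean}. If $\psi=1$, then by (D) the module $M/S$ agrees in large weights with $\oplus_k\sS_{j+k}$. Therefore $H^2(M/S)_k=\sM_{2-j-k}^\vee$, which is zero for $k\ge3$, and $H^i(M/S)=0$ for $i\ge3$. So (ii) holds for $M$, and $H^4(M)=H^4(S)$. Finally, by local duality the graded dual of $H^4(M)$ is ${\rm Hom}_R(M,R(-32))$. This module is thus $M(3-j)$, which means that $M^*\cong M$.
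\end{proof}

Put $\Pi(t)=(1-t^4)(1-t^6)(1-t^{10})(1-t^{12})$ and write the Hilbert--Poincar\'e series of $M$ as $N(t)/\Pi(t)$. By Serre's formula, the expansion of this rational function in powers of $1/t$ is the alternating sum of the series of the $H^i(M)$. Together with (iii) this yields
\begin{equation}\label{euler}
\sum_k\bigl(\dim H^2(M)_k-\dim H^3(M)_k\bigr)\,t^k=\frac{N(t)-t^{35-j}N(1/t)}{\Pi(t)}\,.
\end{equation}

\section{Restriction to the diagonal}
The restriction of $F\in M_{j,k}(\Gamma_2)$ to $\tau_{12}=0$ has the form $\sum_i\varphi_i\,x_1^{j-i}x_2^i$, with $\varphi_i\in\sM_{k+j-i}\otimes\sM_{k+i}$ and $\varphi_{j-i}(\tau_1,\tau_2)=(-1)^k\varphi_i(\tau_2,\tau_1)$. The only component of $\Phi F$ is that of $x_1^j$, and it is a cusp form. So $(\varphi_0,\dots,\varphi_{j/2})$ lies in
$$
W_k=(\sS_{k+j}\otimes\sM_k)\ \oplus\bigoplus_{0<i<j/2}(\sS_{k+j-i}\otimes\sS_{k+i})\ \oplus\ (\sS_{k+j/2}\otimes\sS_{k+j/2})^{\pm},
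$$
where the last term is the symmetric part for even $k$ and the antisymmetric part for odd $k$. We use this definition for all $k\in\ZZ$ and view $W=\oplus_kW_k$ as an $R$-module. Let $\chi_5$ be the square root of $\chi_{10}$; it has character $\epsilon$. The next lemma goes back to \cite{IW}.

\begin{lemma}\label{witt}
The sequence $0\to\cM_j(\epsilon)(-5)\xrightarrow{\chi_5}\cM_j(1)\to W$ is exact, and the last map is surjective in weights $k\ge8$.
\end{lemma}
\begin{proof}
The closure $\Sigma\subset X$ of the locus of products of elliptic curves is a disjoint union of products of two modular curves, and the divisor of $\chi_5$ is $\Sigma+2D$. This gives exactness. By (D) it suffices to lift the cuspidal elements of $W_k$, which are the invariant sections of $\cV_{j,k}(-D)|_\Sigma$. The obstruction lies in
$$
H^1(X,\cV_{j,k}(-D-\Sigma))^{\fG}\cong H^1(X,\cV_{j,k-5}(D))^\epsilon .
$$
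For $k\ge8$ this space is zero by \eqref{clean} and Proposition \ref{vanishing}.
\end{proof}

\begin{lemma}\label{kunneth}
We have $H^0(W)=H^1(W)=0$ and
$$
H^2(W)_k\cong(\sS_{k+j}\otimes\sS_{2-k}^\vee)\ \oplus\bigoplus_{0<i<j/2}\sS_{k+j-i}\otimes\sM_{2-k-i}^\vee .
$$
\end{lemma}
\begin{proof}
Let $\omega$ be the Hodge bundle on $\overline{\cM}_{1,1}$. The summands of $W_k$ are the spaces of sections of
$$
\omega^{k+j}(-\infty)\boxtimes\omega^k\qquad\text{and}\qquad\omega^{k+j-i}(-\infty)\boxtimes\omega^{k+i}(-\infty)
$$
on $\overline{\cM}_{1,1}^{\,2}$, or for $i=j/2$ a direct summand of such a space. So $H^0(W)=H^1(W)=0$, and $H^2(W)_k$ is the corresponding first cohomology. Now apply the K\"unneth formula with $H^1(\omega^w)=\sS_{2-w}^\vee$ and $H^1(\omega^w(-\infty))=\sM_{2-w}^\vee$. The terms $H^1\otimes H^0$ vanish, because they would require $k+j-i\le2$ together with $k+i\ge12$, or $k+j\le 2$ together with $k\ge0$. By symmetry $i=j/2$ contributes nothing.
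\end{proof}

The image $W'\subset W$ of $\cM_j(1)$ has finite codimension. Hence $H^1(W')=W/W'$ and $H^2(W')=H^2(W)$, and we obtain an exact sequence, compatible with the action of $R$:
\begin{equation}\label{les}
\begin{aligned}
M_{j,k}(\Gamma_2)\to W_k&\to H^2(\cM_j(\epsilon))_{k-5}\to H^2(\cM_j(1))_k\to H^2(W)_k\\
&\to H^3(\cM_j(\epsilon))_{k-5}\to H^3(\cM_j(1))_k .
\end{aligned}
\end{equation}

\section{Hilbert--Poincar\'e series}
For $k\ge3$ the dimension of $M_{j,k}(\Gamma_2)$ is given by Tsushima's formula \cite{Tsushima} and the surjectivity of $\Phi$; see \cite{Petersen} for $k=3,4$. By Lemma \ref{witt},
$$
\dim M_{j,k}(\Gamma_2,\epsilon)=\dim M_{j,k+5}(\Gamma_2)-\dim W_{k+5}\qquad(k\ge3);
$$
see also \cite{IW,BC}. The leading term of Tsushima's formula is
$$
(j+1)(k-2)(j+k-1)(j+2k-3)/17280,
$$
and the other terms grow at most quadratically. Since $\dim W_k=j^3/3456+O(j^2)$, we have for fixed $k\ge3$ and both characters
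\begin{equation}\label{growth}
\dim M_{j,k}(\Gamma_2,\psi)=(k-2)\,j^3/17280+O(j^2).
\end{equation}
In weight $2$, by \cite{CvdG}, the space $M_{j,2}(\Gamma_2,\epsilon)$ has dimension $1,0,0,1,1$ for $j=12$, $14$, $16$, $18$, $20$, and $M_{12,2}(\Gamma_2)=0$.

Evaluating these formulas gives the odd and even parts $N^{\odd}$ and $N^{\ev}$ of the numerator $N$. In each box the first line is $N^{\odd}$ and the second is $N^{\ev}$. The first box is in \cite{CFG}.
{\footnotesize
$$
\begin{array}{|c|c|l|}
\hline
j&\psi& \\
\hline
12&\epsilon& t^3+2t^5+t^7+2t^9+3t^{11}+2t^{13}+t^{17}+t^{19}-t^{23}+t^{27}\\
&& t^2+t^4+t^6+t^8+t^{10}+t^{12}+t^{14}+2t^{16}+2t^{18}+t^{20}+t^{22}+t^{24}-t^{28}\\
\hline
14&\epsilon& t^3+2t^5+2t^7+3t^9+3t^{11}+2t^{13}+t^{15}+t^{17}\\
&& t^4+t^6+2t^8+3t^{10}+3t^{12}+2t^{14}+2t^{16}+t^{18}\\
\hline
16&\epsilon& t^3+2t^5+2t^7+4t^9+4t^{11}+4t^{13}+2t^{15}+t^{17}-t^{19}-t^{21}-t^{23}-t^{25}+t^{31}\\
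&& t^4+2t^6+3t^8+3t^{10}+3t^{12}+3t^{14}+2t^{16}+t^{18}-t^{24}\\
\hline
18&\epsilon& 2t^3+4t^5+3t^7+4t^9+4t^{11}+3t^{13}-t^{21}-t^{23}+t^{27}\\
&& t^2+2t^4+2t^6+3t^8+4t^{10}+4t^{12}+2t^{14}+t^{16}+t^{18}-t^{22}\\
\hline
20&\epsilon& t^3+4t^5+5t^7+6t^9+5t^{11}+4t^{13}+2t^{15}-t^{17}-3t^{19}-2t^{21}-t^{23}-t^{25}+t^{29}+t^{31}\\
&& t^2+3t^4+3t^6+3t^8+5t^{10}+4t^{12}+2t^{14}+t^{16}+t^{18}-t^{22}-t^{24}\\
\hline
12&1& t^7+2t^9+3t^{11}+2t^{13}+2t^{15}+2t^{17}+t^{19}\\
&& t^4+2t^6+2t^8+2t^{10}+3t^{12}+2t^{14}+t^{16}\\
\hline
\end{array}
$$}

\begin{proposition}\label{small}
For $12\le j\le20$ the series $p_j(t)=\sum_k\dim H^2(\cM_j(\epsilon))_k\,t^k$ is given by
$$
p_{12}=p_{18}=t^{-5},\quad p_{14}=0,\quad p_{16}=t^{-5}+t^{-1},\quad p_{20}=t^{-9}+t^{-7}+t^{-5}+t^{-3}+t^{-1}.
$$
\end{proposition}
\begin{proof}
Let $M=\cM_j(\epsilon)$. By Proposition \ref{vanishing}, $H^2(M)$ lives in degrees $\ge1-j/2$ and $H^3(M)$ in degrees $\le2-j/2$. We first show that they are never non-zero in the same degree.

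Take $k=6-j/2$, so that $-4\le k\le0$. In Lemma \ref{kunneth} the first term is zero because $\sS_{2-k}=0$. The other terms are $\sS_{12-w}\otimes\sM_{2-w}^\vee$ with $w=k+i\ge-3$. They vanish because $\sS_{14}=\sM_2=\sS_{10}=0$. Thus $H^2(W)_k=0$. Also $H^3(\cM_j(1))_k=0$, so \eqref{les} gives $H^3(M)_{1-j/2}=0$. By duality $H^2(M)_{2-j/2}=0$.

It follows that the series of $H^2(M)$ consists of the terms of \eqref{euler} with positive coefficient. For the polynomials $p_j$ of the statement, the table gives
$$
N^{\odd}(t)-t^{35-j}N^{\ev}(1/t)=\Pi(t)\,p_j(t).
$$
So the right side of \eqref{euler} is $p_j(t)-t^{3-j}p_j(1/t)$, and the result follows.
\end{proof}

\section{The case $j=14$}
In lists of weights an exponent indicates a multiplicity.

\begin{theorem}\label{j14}
The $R$-module $\cM_{14}^{\odd}(\epsilon)$ is free on generators of weights
$$k=3,\ 5^2,\ 7^2,\ 9^3,\ 11^3,\ 13^2,\ 15,\ 17,$$
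and $\cM_{14}^{\ev}(\epsilon)$ is free on generators of weights
$$k=4,\ 6,\ 8^2,\ 10^3,\ 12^3,\ 14^2,\ 16^2,\ 18.$$
\end{theorem}
\begin{proof}
By Propositions \ref{vanishing} and \ref{small} we have $H^i(\cM_{14}(\epsilon))=0$ for $i\le3$. So the module is free, and the weights are read off from the numerator.
\end{proof}

\section{The cases $j=12$, $16$ and $18$}
Put $n=1$ for $j=12,18$ and $n=2$ for $j=16$. Let $K_\bullet$ be the Koszul complex of $E_4^n,E_6,\chi_{10},\chi_{12}$, graded so that $K_0=R(5)$, and let $Z=\ker(K_1\to K_0)$. The modules $Z$ and $Z^*$ have the minimal resolutions
$$
0\to K_4\to K_3\to K_2\to Z\to0,\qquad 0\to K_0^*\to K_1^*\to Z^*\to0 .
$$

\begin{theorem}\label{j12}
For $j=12,16,18$ there is a free module $P$ with
$$
\cM_j^{\odd}(\epsilon)\cong P\oplus Z,\qquad \cM_j^{\ev}(\epsilon)\cong P^*\oplus Z^* .
$$
The generators of the free modules involved have the following weights.
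{\footnotesize
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
j&P&K_2&K_3&K_4&K_1^*&K_0^*\\
\hline
12&3,5,7,\dots,21&5,9,11^2,13,17&15,17,21,23&27&16,18,22,24&28\\
16&3,5^2,7^2,9^3,11^3,13^2,15&9,11,13^2,15,17&19,21,23,25&31&12,14,16,18&24\\
18&3^2,5^3,7^3,9^3,11^2,13^2,15&5,9,11^2,13,17&15,17,21,23&27&10,12,16,18&22\\
\hline
\end{array}
$$}
\end{theorem}
For example, $\cM_{12}^{\ev}(\epsilon)$ has $14$ generators and a single relation, of the form
$$
E_4F_{24}+E_6F_{22}+\chi_{10}F_{18}+\chi_{12}F_{16}=0 .
$$
\begin{proof}
Let $M=\cM_j(\epsilon)$. We claim that $H^2(M)\cong{\rm coker}(K_1\to K_0)$. For $j=12,18$ this is Proposition \ref{small}. For $j=16$ we must show that $E_4:H^2(M)_{-5}\to H^2(M)_{-1}$ is not zero.

By \eqref{les}, the line $H^2(M)_{-5}$ is the image of $W_0=\sS_{16}\otimes\sM_0$. Moreover the $2$-dimensional space $W_4=(\sS_{20}\otimes\sM_4)\oplus\Sym^2\sS_{12}$ maps onto the line $H^2(M)_{-1}$. The kernel is therefore a line, namely the restriction of $M_{16,4}(\Gamma_2)$. As $E_4W_0=\sS_{20}\otimes\sM_4$, it suffices to find a form in $M_{16,4}(\Gamma_2)$ with $\varphi_8\ne0$.

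Let $\Lambda$ be the lattice $E_8$ in its standard coordinates and let $u=(1,\sqrt{-1},0,\dots,0)$. Since $u$ is isotropic, the theta series
$$
\sum_{v,w\in\Lambda}\bigl(\langle v,u\rangle x_1+\langle w,u\rangle x_2\bigr)^{16}\,e^{\pi\sqrt{-1}\,(\langle v,v\rangle\tau_{11}+2\langle v,w\rangle\tau_{12}+\langle w,w\rangle\tau_{22})}
$$
has pluriharmonic coefficients and lies in $M_{16,4}(\Gamma_2)$. Its component $\varphi_8$ is $\binom{16}{8}\vartheta\otimes\vartheta$ with $\vartheta=\sum_v\langle v,u\rangle^8q^{\langle v,v\rangle/2}$. Summing over the roots, the coefficient of $q$ in $\vartheta$ is $4\cdot16+48\cdot1+128/16=120$. This proves the claim.

In all three cases $H^2(M^{\ev})=0$, so $M^{\ev}$ has a minimal resolution $0\to P_1\to P_0\to M^{\ev}\to0$. Dualizing and using Proposition \ref{vanishing}(iii), we get an exact sequence
$$
0\to M^{\odd}\to P_0^*\to P_1^*\to E\to0 .
$$
By local duality $E$ is, up to a shift, the dual of $H^3(M^{\ev})$, so it has finite length. The sequence then identifies $E$ with $H^2(M^{\odd})$. The matrix of $P_0^*\to P_1^*$ has entries of positive degree, so this map is the direct sum of the minimal presentation $K_1\to K_0$ of $E$ and a map $P\to0$ with $P$ free. This gives both isomorphisms. The weights of $P$ follow from the numerator $N^{\odd}$.
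\end{proof}

\section{The projective dimension}
We begin with the one free case without character.

\begin{theorem}\label{j12triv}
The $R$-modules $\cM_{12}^{\ev}(1)$ and $\cM_{12}^{\odd}(1)$ are free, on generators of weights
$$
4,\ 6^2,\ 8^2,\ 10^2,\ 12^3,\ 14^2,\ 16\qquad\text{and}\qquad 7,\ 9^2,\ 11^3,\ 13^2,\ 15^2,\ 17^2,\ 19 .
$$
\end{theorem}
\begin{proof}
In \eqref{les} the line $W_0=\sS_{12}\otimes\sM_0$ injects into $H^2(\cM_{12}(\epsilon))$, hence maps onto it by Proposition \ref{small}. By Lemma \ref{kunneth} the module $H^2(W)$ is the line $\sS_{12}\otimes\sM_0^\vee$ in degree $1$. Since $H^3(\cM_{12}(1))_1=0$, this line maps onto $H^3(\cM_{12}(\epsilon))_{-4}$. The latter space is dual to $H^2(\cM_{12}(\epsilon))_{-5}\ne0$, so the map is injective. Hence $H^2(\cM_{12}(1))=0$. The table shows that $N(t)=t^{23}N(1/t)$, so $H^3(\cM_{12}(1))=0$ by \eqref{euler}.
\end{proof}

\begin{theorem}\label{pd}
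For $j\ge12$ the projective dimensions are those of table \eqref{pdtable}. For any even $j\ge0$, each of the modules $\cM_j^{\ev}(\epsilon)$ and $\cM_j^{\odd}(\epsilon)$ is free if and only if $\sS_j=0$.
\end{theorem}
\begin{proof}
By Proposition \ref{vanishing} the projective dimension is at most $2$, with equality exactly when $H^2\ne0$. Moreover the even and the odd module are free or not free together. The free cases are Theorems \ref{j14} and \ref{j12triv}, so it remains to decide when $H^2$ vanishes.

Let $\psi=\epsilon$. Proposition \ref{small} settles $j\le20$. If $M_{j,k}(\Gamma_2)=0$, then $W_k$ injects into $H^2(\cM_j(\epsilon))_{k-5}$ by \eqref{les}. We use this three times.
\begin{itemize}
\item For $k=0$ we have $W_0\supset\sS_j\otimes\sM_0$, which is non-zero for $j\ge16$.
\item For $k=1$ and $j\ge26$ we have $W_1\supset\sS_{j-10}\otimes\sS_{12}\ne0$.
\item For $k=3$ and $j=22,24$ we have $W_3\supset\sS_{j-6}\otimes\sS_{12}\ne0$, and $M_{j,3}(\Gamma_2)=0$ for $j<36$ by \cite{Petersen}.
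\end{itemize}
So for $j\ge22$ the module $H^2(\cM_j(\epsilon))$ is non-zero in both parities.

Let $\psi=1$ and $j\ge14$. The map $H^2(\cM_j(1))_k\to H^2(W)_k$ is surjective when $H^3(\cM_j(\epsilon))_{k-5}=0$. This holds for $k\ge8-j/2$, and for all $k$ if $j=14$. By Lemma \ref{kunneth}, $H^2(W)_1$ contains $\sS_j\otimes\sM_0^\vee$ and $H^2(W)_0$ contains $\sS_{j-2}\otimes\sM_0^\vee$. So the odd module has $H^2\ne0$ for $j\ge16$, and the even module has $H^2\ne0$ for $j=14$ and $j\ge18$.

Two cases are left: $j=14$ with $k$ odd, and $j=16$ with $k$ even. In both, $W$ maps onto $H^2(\cM_j(\epsilon))$: for $j=14$ the target is zero, and for $j=16$ this was seen in the proof of Theorem \ref{j12}. So $H^2(\cM_j(1))_k$ injects into $H^2(W)_k$. A non-zero term in Lemma \ref{kunneth} would need $i+12-j\le k\le2-i$. For the given parities this leaves only $\sS_{12}\otimes\sM_2^\vee$ and $\sS_{14}\otimes\sM_0^\vee$, and both are zero.

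The last assertion follows from the table and the freeness for $j\le10$ proved in \cite{CFG}.
\end{proof}

\section{The curve $E_4=E_6=0$}
Let $M=\cM_j(\psi)$, and put
$$
A=\CC[E_4,E_6],\qquad B=\CC[\chi_{10},\chi_{12}],\qquad \oM=M/(E_4,E_6)M .
$$
The forms $E_4$ and $E_6$ have no common zero on the boundary of $Y^*$, where they restrict to the elliptic Eisenstein series. So they cut out a complete curve $C\subset Y$. Since $C$ has codimension $2$, they form a regular sequence on $M$. Consequently every homogeneous lift of a $\CC$-basis of $\oM$ is an $A$-basis of $M$, and $\Tor_i^R(M,\CC)=\Tor_i^B(\oM,\CC)$. We compare $\oM$ with the $B$-module
$$
G=\oplus_k\,H^0(C,\cV_{j,k})^\psi .
$$

\begin{proposition}\label{curve}
The $B$-module $G$ is free of finite rank. The weights of a basis are at most $24$ and are permuted by $d\mapsto35-j-d$. The restriction map $\oM_k\to G_k$ is surjective for $k\ge9$ and bijective for $k\ge13$.
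\end{proposition}
\begin{proof}
The curve $C$ is a complete intersection in $Y$, and $L$ is ample on it. So $G_k=0$ for $k\ll0$, and $G$ is finitely generated. The Koszul complex of $\chi_{10},\chi_{12}$ is exact on $C$. Taking sections gives $\Tor_1^B(G,\CC)=0$, so $G$ is free. The dualizing sheaf of $C$ is $L^{13}$, so $H^2(G)_k=H^1(C,\cV_{j,k})^\psi$ is dual to $G_{13-j-k}$. A free generator of weight $d$ contributes to $H^2(G)$ a summand with top degree $d-22$. This gives the symmetry of the weights.

By Serre's vanishing theorem on $Y^*$, the map $\oM\to G$ is bijective in large weights. Its kernel is therefore $H^0(\oM)$, its cokernel is $H^1(\oM)$, and $H^2(\oM)=H^2(G)$. The long exact sequences for multiplication by $E_4$ and $E_6$ show that $H^i(\oM)_k=0$ whenever
$$
H^i(M)_k=H^{i+1}(M)_{k-4}=H^{i+1}(M)_{k-6}=H^{i+2}(M)_{k-10}=0 .
$$
By Proposition \ref{vanishing} and $j\ge12$, this holds for $i=0$ and $k\ge13$, for $i=1$ and $k\ge9$, and for $i=2$ and $k\ge3$. The last case gives $d-22\le2$.
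\end{proof}

\begin{lemma}\label{semistable}
The weights of a basis of $G$ are at most $35-j/2$.
\end{lemma}
\begin{proof}
We first show that $C$ is smooth. The finite Galois map from the cone over $Y$ to ${\rm Spec}\,R\setminus\{\chi_{10}=\chi_{12}=0\}$ is branched along $\chi_{35}^2=0$, where $\chi_{35}$ is Igusa's form of weight $35$. By \cite[pp.~849--850]{Igusa} we have
$$
\chi_{35}^2\equiv\chi_{10}(a\chi_{10}^6+b\chi_{12}^5)\bmod (E_4,E_6)\qquad\text{with } ab\ne0 .
$$
Away from the origin the plane $E_4=E_6=0$ thus meets the branch divisor transversally at smooth points. So its preimage is smooth, and so is $C$. The quotient map $C\to C/\fG=\PP^1$ is $(\chi_{10}^6:\chi_{12}^5)$, and $L^{60}$ is the pullback of $\mathcal O(1)$.

Next we show that $\EE$ is semistable on the components of $C$, which $\fG$ permutes transitively. If not, the maximal destabilizing line bundle $J\subset\EE|_C$ is $\fG$-equivariant and $2\deg J>\deg L$. Every element of finite order in $\Gamma_2$ has order dividing $120$, so $J^{120}$ descends to $\PP^1$. Hence $J^{120}\cong L^{60m}$ equivariantly, with an integer $m\ge2$. This yields a non-zero invariant section of $\cV_{120,-60m}$ on $C$. But by Proposition \ref{curve} for $j=120$, the module $G$ is zero in weights below $35-120-24=-109$. This is a contradiction.

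It follows that $\cV_{j,k}$ is semistable of slope $(k+j/2)\deg L$, so $G_k=0$ for $k<-j/2$. Now use the symmetry of the weights.
\end{proof}

\section{The case of general $j$}
In this section $M$ is any one of the four modules $\cM_j^{\ev}(\psi)$, $\cM_j^{\odd}(\psi)$ with $j\ge12$. The modules $\oM$ and $G$, and all weights $k$, are taken with the parity of $M$. We put
$$
d_k=\dim M_k,\qquad b_k=\dim\oM_k=d_k-d_{k-4}-d_{k-6}+d_{k-10}.
$$
Let $c_k$ be the number of pairs $(i,e)$ with $0\le i\le j$ and $e\in\{0,1\}$ such that
$$
k+j-i+e\equiv0\bmod6,\qquad k+i+e\equiv\begin{cases}0\bmod4&\text{if }\psi=1,\\2\bmod4&\text{if }\psi=\epsilon.\end{cases}
$$
The sum of the $c_k$ with $13\le k\le24$ is $j+1$.

\begin{theorem}\label{structure}
One can choose in $M$
\begin{itemize}
\item $b_k$ forms $f_\alpha$ of each weight $k$ with $2\le k\le12$,
\item $b_k-c_k$ forms $g_\beta$ of each weight $k$ with $13\le k\le22$,
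\item $c_k$ forms $h_\gamma$ of each weight $k$ with $13\le k\le24$,
\end{itemize}
such that
$$
M=\bigoplus_\alpha\CC[E_4,E_6]\,f_\alpha\ \oplus\ \bigoplus_\beta\CC[E_4,E_6,\chi_{10}]\,g_\beta\ \oplus\ \bigoplus_\gamma R\,h_\gamma .
$$
The expansions of $\chi_{10}f_\alpha$, $\chi_{12}f_\alpha$ and $\chi_{12}g_\beta$ in this decomposition form a system of defining relations for $M$.
\end{theorem}
\begin{proof}
Since $G$ is free on generators of weight at most $24$, the map
$$
\chi_{12}:(G/\chi_{10}G)_k\to(G/\chi_{10}G)_{k+12}
$$
is bijective for $k\ge13$. We claim that these spaces have dimension $c_k$. To see this we may take $k$ large. Then $(G/\chi_{10}G)_k$ is the space of sections with character $\psi$ on the finite scheme $E_4=E_6=\chi_{10}=0$. This scheme is supported on the orbit of ${\rm diag}(\rho,\sqrt{-1})$, with $\rho$ a primitive third root of unity. Its local equations there are $\tau_{11}=\rho$, $\tau_{22}=\sqrt{-1}$ and $\tau_{12}^2=0$, and the stabilizer is $\mu_6\times\mu_4$. Modulo higher powers of $\tau_{12}$, the section $\tau_{12}^ex_1^{j-i}x_2^i$ transforms under the stabilizer with weights $(k+j-i+e,\,k+i+e)$. On each factor ${\rm SL}(2,\ZZ)$ the character $\epsilon$ is that of $\eta^{12}$, a form of weight $6$ without zeros. This gives the congruences and proves the claim.

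By Proposition \ref{curve} we have $\oM_{\ge13}=G_{\ge13}$; call this $B$-module $G'$. Choose the $f_\alpha$ to lift a basis of $\oM_k$ for $k\le12$. Choose the $h_\gamma$ to lift a basis of $(G/\chi_{10}G)_k$ for $13\le k\le24$. For $13\le k\le22$ complete the $h_\gamma$ by forms $g_\beta$ to a basis of $G_k$.

The quotient $G'/\chi_{10}G'$ equals $G_k$ in weights $13\le k\le22$ and $(G/\chi_{10}G)_k$ in weights $k\ge23$. So the $g_\beta$ and the $\chi_{12}^sh_\gamma$ with $s\ge0$ form a basis of it. As $\chi_{10}$ is injective on $G'$, the elements
$$
f_\alpha,\qquad\chi_{10}^rg_\beta,\qquad\chi_{10}^r\chi_{12}^sh_\gamma\qquad(r,s\ge0)
$$
form a $\CC$-basis of $\oM$, hence an $A$-basis of $M$. This is the decomposition.

Let $\widetilde M$ be the module defined by these generators and the stated relations. Modulo $(E_4,E_6)$, a relation of weight $\ge13$ has no $f_\alpha$ in its expansion. So in $\widetilde M/(E_4,E_6)\widetilde M$ the span of the $\chi_{10}^rg_\beta$ and the $\chi_{10}^r\chi_{12}^sh_\gamma$ is a $B$-submodule, and the quotient by it is spanned by the $f_\alpha$. By Nakayama's lemma the displayed elements span $\widetilde M$ over $A$. Hence $\widetilde M\to M$ is an isomorphism.
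\end{proof}

We turn to the minimal resolution. Put $\beta_{i,k}=\dim\Tor_i^R(M,\CC)_k$. For $i=0,1,2$ this is the number of minimal generators, relations and second syzygies of weight $k$.

\begin{theorem}\label{betti}
For every $j\ge12$ the minimal generators of $M$ have weights in $[2,24]$, the relations in $[12,30]$, and the second syzygies in $[24,34]$. For $j\ge30$ the minimal generators have weights in $[2,20]$. As $j\to\infty$,
$$
\sum_{i,k}\beta_{i,k}\,y^it^k=\frac{j^3}{17280}\;p(t)\,(1+yt^{10})(1+yt^{12})+O(j^2+d_2)
$$
coefficientwise. Here $p(t)=t^3+3t^5+4t^7+3t^9+t^{11}$ and $d_2=0$ for the odd modules, while $p(t)=2t^4+4t^6+4t^8+2t^{10}$ for the even ones.
\end{theorem}
\begin{proof}
The numbers $\beta_{i,k}$ are the dimensions of the homology of
\begin{equation}\label{koszul}
0\to\oM_{k-22}\to\oM_{k-10}\oplus\oM_{k-12}\to\oM_k\to0 .
\end{equation}
Since $\oM_k=0$ for $k\le1$, this gives the lower bounds on the weights.

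Let $T$ and $Q$ be the kernel and cokernel of $\oM\to G$. Then $\beta_{i,k}=0$ as soon as $\Tor_i^B(T,\CC)$, $\Tor_i^B(G,\CC)$ and $\Tor_{i+1}^B(Q,\CC)$ vanish in weight $k$. By Proposition \ref{curve}, $T$ lives in weights $\le12$, so it contributes only in weights $\le12$, $24$, $34$ for $i=0,1,2$. Likewise $Q$ lives in weights $\le8$, so it contributes only in weights $\le20$, $30$ for $i=0,1$. The free module $G$ contributes only for $i=0$, in weights at most $\min(24,35-j/2)$ by Lemma \ref{semistable}. This gives the upper bounds.

By \eqref{growth}, for each fixed $k$ the number $b_k$ is the coefficient of $t^k$ in $j^3p(t)/17280$, up to $O(j^2+d_2)$. For $k\ge13$ we have $b_k=O(j^2)$. Each non-zero component of a differential in \eqref{koszul} either starts in $\oM_2$ or ends in a weight $\ge13$. So the differentials have rank $O(j^2+d_2)$, and the formula follows.
\end{proof}

\begin{remark}\label{open}
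In a weight that belongs to only one of the three intervals of Theorem \ref{betti}, the Betti number is, up to sign, the coefficient of the numerator $N$. This applies for instance to the generators of weight $\le11$. In the overlaps there is genuine cancellation. For the odd modules
$$
\beta_{0,13}=\dim\oM_{13}/\chi_{10}\oM_3\ \ge\ c_{13}\ \ge\ 2\lfloor(j+1)/12\rfloor,
$$
while $\beta_{1,13}$ is asymptotic to $j^3/17280$. So the best bound for the weights of the generators of $\cM_j(\psi)$, valid for all large $j$, lies between $13$ and $20$. We have not determined it, nor the exact Betti numbers in the overlaps for general $j$.

The dimension $d_2$ enters Theorems \ref{structure} and \ref{betti} as a parameter for the even modules. In \cite{CvdG} it is computed for $j\le30$ with character and for $j\le52$ without, and a formula is conjectured for all $j$.
\end{remark}

\end{document}
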